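\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\qb}{\boldsymbol{q}}
\newcommand{\eb}{\boldsymbol{e}}
\newcommand{\vb}{\boldsymbol{v}}
\newcommand{\Gb}{\boldsymbol{\Gamma}}
\newcommand{\PFA}{P_{\sf FA}}
\newcommand{\EDD}{E_{\sf DD}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\head}[1]{\medskip\noindent{\bf\em #1:}}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}
\title{The Excess Delay of the Threshold Test in Quickest Change Detection Across a Sensor Array}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Raghavan and Veeravalli studied the Bayesian detection of a change that propagates across a sensor array as a Markov process. They showed that thresholding the posterior probability of no change is optimal up to a factor $1+o(1)$, provided the Kullback-Leibler (K-L) divergence between the post- and pre-change densities is large enough. We show that this test is optimal up to an {\em additive} $o(1)$ term, with no condition on the divergence and no moment or non-lattice assumption. This holds when the false alarm probability $\alpha$ vanishes, when the disruption becomes rare, or both. It follows from a non-asymptotic bound on the excess delay in terms of the probability of stopping while the change is still propagating. Under the usual conditions of renewal theory, we find the constant term of the optimal delay. For smooth observation models, including a Gaussian mean shift, we show that the excess delay is $\alpha^{\kappa+o(1)}$, where $\kappa\in(0,2]$ is given by an explicit variational formula. In particular, the test is not exactly optimal in these models.
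\end{abstract}

\section{Introduction}
A contaminant in a pipeline, a crack in a bridge and an intrusion in a network all reach the sensors that monitor them one after another. The monitoring system must raise an alarm soon after the first sensor is affected, while keeping false alarms rare.

This trade-off has a minimax formulation~\cite{Lorden71,Pollak} and a Bayesian one~\cite{Shiryaev}. In the Bayesian problem with a geometric change-point shared by all the sensors, it is exactly optimal to stop when the posterior probability of a change exceeds a threshold~\cite{Shiryaev}. When the change propagates, the sufficient statistic is a vector and the optimal rule has no known closed form.

Raghavan and Veeravalli~\cite{RV} introduced a model with $L$ sensors and geometric propagation delays, and analyzed the posterior threshold test $\nu_A$ in it. Their main result~\cite[Theorem 3]{RV} is that $\nu_A$ is first-order optimal if the K-L divergence exceeds a level determined by the propagation parameters. They conjectured that this condition is unnecessary, and raised the questions of higher-order and non-asymptotic performance.

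The model has since been extended to an unknown origin~\cite{LLC}, an unknown propagation order~\cite{KW} and spatial events~\cite{HNK}. The asymptotic optimality results in~\cite{KW,HNK} are of first order, and that of~\cite{KW} inherits the condition of~\cite{RV}. General sufficient conditions for first-order optimality are given in~\cite{TV} and, for hidden Markov models, in~\cite{DY,FT}. These works also refine the approximation to the performance of the threshold rule itself. Transient phases are treated in the minimax setting in~\cite{ZFV}, and the shape of optimal stopping sets in related problems is studied in~\cite{Krish}. Finally, \cite[Theorem 1]{FJM} asserts that the threshold rule is exactly optimal for all finite hidden Markov models. We will see that this assertion fails for the sensor array.

\head{Summary of Main Contributions}
We study the {\em excess delay} of the threshold test, that is, its expected delay minus the least expected delay attainable with the same false alarm probability.

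We first bound the excess delay, at every threshold and every disruption rate $\rho$, in terms of the probability of stopping before the change has reached all the sensors. It follows that the excess delay tends to zero, however weak the change and however slow the propagation (Theorem~\ref{thm1}). We then expand the optimal delay up to $o(1)$ (Theorem~\ref{thm2}). The conjecture of~\cite{RV} is contained in these results. Its first-order content is close to the general theories in~\cite{TV,DY}; what we claim as new is the additive comparison with the optimum. Lastly, we find the exact exponent of the excess delay in smooth models (Theorem~\ref{thm3}).

Proving $o(1)$-optimality by comparison with a Bayes rule is an idea of Lorden~\cite{Lorden77}, from sequential testing. We also use Blackwell's simulation of one experiment from another~\cite{Blackwell} and Topkis' argument for the monotonicity of minimizers~\cite{Topkis}.

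\head{Organization}
Section~\ref{s2} describes the model. Section~\ref{s3} expresses the excess delay through a dynamic program, and Section~\ref{s4} locates the optimal stopping boundary. The main results are stated in Section~\ref{s5} and proved in Sections~\ref{s6} and~\ref{s7}, with supporting proofs in the appendices. Section~\ref{s8} discusses the results and Section~\ref{s9} concludes.

\section{Problem Formulation}\label{s2}
We use the model of~\cite{RV}. There are $L\ge2$ sensors, and sensor $\ell$ observes $Z_{k,\ell}$ at time $k\ge1$.

\head{Change Process Model}
Sensor $\ell$ is affected from time $\Gamma_\ell$ on, and $\Gb=(\Gamma_1,\dots,\Gamma_L)$. The variables $\Gamma_1,\Gamma_2-\Gamma_1,\dots,\Gamma_L-\Gamma_{L-1}$ are independent and geometric on $\{0,1,\dots\}$, with parameters $\rho,\rho_{1,2},\dots,\rho_{L-1,L}\in(0,1)$. Put
\[
\beta=r_0=1-\rho,\qquad d=|\log\beta|,\qquad r_j=1-\rho_{j,j+1}\ \ (1\le j<L),\qquad r_L=1 .
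\]
The number $N_k=\#\{\ell:\Gamma_\ell\le k\}$ of affected sensors is a non-decreasing Markov chain with $N_{-1}=0$. For $1\le i\le j\le L$, it moves from $i$ to $j$ with probability $\pi_{ij}=\rho_{i,i+1}\cdots\rho_{j-1,j}\,r_j$, and from $0$ to $j$ with probability $\rho\pi_{1j}$. Let $\pi_*>0$ be the least of these $\pi_{ij}$.

\head{Observation Model}
Given $\Gb$, the observations are independent, and $Z_{k,\ell}$ has density $f_1$ if $k\ge\Gamma_\ell$ and $f_0$ otherwise. Our only standing assumption is that these two laws are distinct and mutually absolutely continuous. Let
\[
X_{k,\ell}=\log\frac{f_1(Z_{k,\ell})}{f_0(Z_{k,\ell})},\qquad X_{0,\ell}=0,
\]
and write $X$ for a generic log-likelihood ratio. The K-L divergence $D=D(f_1,f_0)=E_{f_1}[X]$ lies in $(0,\infty]$. With $x^\pm=\max(\pm x,0)$, we always have $E_{f_1}[X^-]\le E_{f_1}[e^{-X}]=1$.

We write $P$ for the overall law, $P_\infty$ for the law under which no change occurs, and $P_j=P(\,\cdot\,|N_0=j)$ for $1\le j\le L$.

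\head{Performance Metrics}
Let $I_k$ consist of the observations up to time $k$ and an independent source of randomization. For a stopping time $\tau\ge0$, let
\[
\PFA(\tau)=P(\tau<\Gamma_1),\qquad \EDD(\tau)=E[(\tau-\Gamma_1)^+].
\]
The optimal delay and the excess delay are
\[
E^\star(\alpha)=\inf\{\EDD(\tau):\PFA(\tau)\le\alpha\},\qquad G(\tau)=\EDD(\tau)-E^\star(\PFA(\tau)).
\]

The letters $C$ and $c$ denote positive constants that may change from line to line. They depend only on $f_0,f_1,L$ and $\rho_{1,2},\dots,\rho_{L-1,L}$. Where $\rho$, or an upper bound $\bar\rho$ on it, is declared fixed, they may depend on that too.

\section{Dynamic Programming Framework}\label{s3}
\head{Recursion for the Sufficient Statistics}
As in~\cite{RV}, with the index shifted by one, let $\qb_k$ have components
\[
q_k(j)=\frac{P(N_k=j\,|\,I_k)}{\rho\,P(N_k=0\,|\,I_k)},\qquad 1\le j\le L .
\]
Bayes' rule gives, with $\qb_{-1}=0$,
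\begin{equation}\label{rec}
q_k(j)=\beta^{-1}e^{X_{k,1}+\dots+X_{k,j}}\Big(\pi_{1j}+\sum_{i\le j}q_{k-1}(i)\pi_{ij}\Big).
\end{equation}
For $\qb\in[0,\infty)^L$, put $|\qb|=\sum_jq(j)$ and $T(\qb)=\sum_{j<L}q(j)$. We abbreviate
\[
Q_k=|\qb_k|,\qquad T_k=T(\qb_k),\qquad \phi_k=T_k/Q_k,\qquad W_k=1+\rho Q_k=1/P(N_k=0\,|\,I_k).
\]
The brackets in~(\ref{rec}) sum over $j$ to $1+Q_{k-1}$. Hence, with $Y_k=d+\sum_\ell X_{k,\ell}^+$,
\begin{equation}\label{growth}
Q_k\le e^{Y_k}(1+Q_{k-1}),\qquad W_k\le e^{Y_k}W_{k-1}.
\end{equation}
For an event $F$ determined by $I_k$, Bayes' rule also gives
\begin{equation}\label{bayes}
P(F,\,N_k=0)=\beta^{k+1}P_\infty(F),\qquad P(F,\,N_k=j)=\rho\beta^{k+1}E_\infty[q_k(j);F].
\end{equation}
Thus $\PFA=\beta E_\infty[\beta^\tau]$ and $\EDD=\rho\beta E_\infty\sum_{k<\tau}\beta^kQ_k$. For $\lambda\ge0$, it follows that
\begin{equation}\label{lagr}
\EDD(\tau)+\lambda\PFA(\tau)=\lambda\beta-\rho\beta\,E_\infty\sum_{k<\tau}\beta^k(\lambda-Q_k).
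\end{equation}

\head{The Value of Continuing}
Now start~(\ref{rec}) from an arbitrary $\qb_0=\qb$, and let $Q_k^0$ be the value of $Q_k$ when $\qb=0$. By linearity, $Q_k=Q_k^0+\beta^{-k}\sum_jq(j)\,(dP_j/dP_\infty)(I_k)$. Therefore
\begin{equation}\label{H}
H_\lambda(\qb)\triangleq\sup_{\tau\ge1}E_\infty\sum_{k<\tau}\beta^k(\lambda-Q_k)
=\sup_{\tau\ge1}\Big\{\lambda\,{\sf a}(\tau)-{\sf s}(\tau)-\sum_jq(j)E_j[\tau]\Big\},
\end{equation}
where ${\sf a}(\tau)=E_\infty\sum_{k<\tau}\beta^k\in[1,1/\rho]$, ${\sf s}(\tau)=E_\infty\sum_{k<\tau}\beta^kQ^0_k\ge0$, and $0\cdot\infty=0$. So $H_\lambda(\qb)$ is convex in $\qb$, decreasing in each $q(j)$, and continuous and strictly increasing in $\lambda$.

\begin{prop}\label{p1}
The function $H_\lambda$ is continuous, and $\tau_{\qb}=\inf\{k\ge1:H_\lambda(\qb_k)\le0\}$ attains the supremum in~(\ref{H}). For every $\tau\ge0$,
\begin{equation}\label{tele}
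E_\infty\sum_{k<\tau}\beta^k(\lambda-Q_k)=H_\lambda^+(\qb_0)-E_\infty\Big[\beta^\tau H_\lambda^+(\qb_\tau)+\sum_{k<\tau}\beta^kH_\lambda^-(\qb_k)\Big].
\end{equation}
\end{prop}
\begin{IEEEproof}
The map $V\mapsto(\lambda-|\qb|+\beta E_\infty[V(\qb_1)|\qb_0=\qb])^+$ is a contraction on bounded continuous functions. Let $V$ be its fixed point and $H$ the expression inside the positive part, so that $V=H^+$. Then
\[
\lambda-Q_k=V(\qb_k)-\beta E_\infty[V(\qb_{k+1})|I_k]-H^-(\qb_k).
\]
Multiplying by $\beta^k$ and summing over $k<\tau$ gives~(\ref{tele}) with $H$ in place of $H_\lambda$. For $\tau\ge1$ the right side is at most $H(\qb_0)$, with equality for the first $k\ge1$ at which $H(\qb_k)\le0$. Hence $H=H_\lambda$.
\end{IEEEproof}

Return to the actual initial state. The losses from stopping too early and too late are
\[
R^+(\lambda,\tau)=\rho\beta E_\infty[\beta^\tau H_\lambda^+(\qb_\tau)],\qquad
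R^-(\lambda,\tau)=\rho\beta E_\infty\sum_{k<\tau}\beta^kH^-_\lambda(\qb_k).
\]

\begin{prop}\label{p2}
If $\PFA(\tau)>0$, then for every $\lambda\ge0$,
\[
\min\{R^+(\lambda,\tau),R^-(\lambda,\tau)\}\le G(\tau)\le R^+(\lambda,\tau)+R^-(\lambda,\tau).
\]
\end{prop}
\begin{IEEEproof}
Both losses vanish for $\tau_{\sf opt}=\inf\{k\ge0:H_\lambda(\qb_k)\le0\}$. By~(\ref{lagr}) and~(\ref{tele}), $R^++R^-$ is therefore the amount by which $\EDD+\lambda\PFA$ exceeds its minimum. This gives the upper bound.

Since rules may be randomized, $E^\star$ is convex. It is also finite and non-increasing on $(0,1)$, so it has a subgradient $-\lambda'\le0$ at $\alpha=\PFA(\tau)$. The minimum of $\EDD+\lambda'\PFA$ is then $E^\star(\alpha)+\lambda'\alpha$, whence $G(\tau)=R^+(\lambda',\tau)+R^-(\lambda',\tau)$. Now $R^+$ is non-decreasing and $R^-$ is non-increasing in the multiplier. So $G(\tau)\ge R^+(\lambda,\tau)$ if $\lambda'\ge\lambda$, and $G(\tau)\ge R^-(\lambda,\tau)$ otherwise.
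\end{IEEEproof}

\section{Structure of the Optimal Stopping Rule}\label{s4}
Let $\eb_1,\dots,\eb_L$ be the unit vectors, and let $b>0$. Since $H_0(b\eb_L)<0\le H_b(b\eb_L)$, there is a unique $\lambda(b)$ with
\[
H_{\lambda(b)}(b\eb_L)=0 .
\]
In this section $H=H_{\lambda(b)}$. We show that the optimal boundary stays close to the hyperplane $|\qb|=b$ where $T(\qb)$ is small.

Regard $\tau_{\qb}$ as a function of the observations, and use it in~(\ref{H}) at another point $\qb'$. This gives
\begin{equation}\label{comp}
H(\qb')\ge H(\qb)+\sum_j\big(q(j)-q'(j)\big)E_j[\tau_{\qb}].
\end{equation}
To bound $E_j[\tau_{\qb}]$, we use the elementary renewal theorem~\cite[Ch.~3]{Gut}: a random walk with mean $m\in(0,\infty)$ passes the level $x$ in finite expected time, which is $(1+o(1))x/m$ as $x\to\infty$. In particular, this time is $O(1+x^+)$. By truncating the increments, the last bound also holds if $m=\infty$.

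\begin{lemma}\label{l1}
For every $j$, we have $E_j[\tau_{\qb}]\le C(1+\log^+(b/q(j)))$. If $j=L$, or if $D(f_0,f_1)<\infty$, we also have $E_j[\tau_{\qb}]\le C(1+\log^+(b/|\qb|))$.
\end{lemma}
\begin{IEEEproof}
By monotonicity, $H(\qb_k)\le0$ once $q_k(L)\ge b$. Let $n=\inf\{k\ge1:N_k=L\}$, so that $E_j[n]\le1/\pi_*$. After time $n$, the increments of $\log q_k(L)$ dominate the i.i.d.\ variables $\sum_\ell X_{k,\ell}$, which have mean $LD$. Hence
\[
E_j[\tau_{\qb}]\le C+CE_j\big[\log^+(b/q_n(L))\big].
\]
Discarding terms in~(\ref{rec}) gives the two bounds
\[
q_n(L)\ge q(j)\,\pi_*^n\exp\sum_{k=1}^n\sum_{\ell\le N_k}X_{k,\ell},\qquad
q_n(L)\ge|\qb|\,\pi_*\exp\sum_{k=1}^n\sum_{\ell\le L}X_{k,\ell}.
\]
The first involves only samples from $f_1$, for which $E[X^-]\le1$. So does the second if $j=L$. For samples from $f_0$, $E[X^-]$ is finite when $D(f_0,f_1)$ is. Taking logarithms and conditioning on the chain proves both claims.
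\end{IEEEproof}

For $t\in[0,1]$, define the increasing concave function
\[
\omega(t)=\begin{cases}t&\text{if }D(f_0,f_1)<\infty,\\ t\log(e/t)&\text{otherwise.}\end{cases}
\]
For sharp results we will use the following smoothness condition, which holds for a Gaussian mean shift.

\smallskip\noindent{\bf (S)} Under $f_0$, the variable $X$ has a continuous, strictly positive density $g$ on $\mathbb R$, and $\sup_xe^{sx}g(x)<\infty$ for every real $s$.\smallskip

\begin{prop}\label{p3}
The function $H=H_{\lambda(b)}$ has the following properties.
\begin{itemize}
\item[i)] If $|\qb|\ge b$, then $H^+(\qb)\le C(b-q(L))^+\le CT(\qb)$.
\item[ii)] If $|\qb|\le b$, then $H(\qb)\ge b-|\qb|-Cb\,\omega(T(\qb)/b)$.
\item[iii)] Fix $\rho$ and assume (S). If $b$ is large and $b/2\le|\qb|\le b$, then $H(\qb)\le C(b-|\qb|)-cT(\qb)$.
\end{itemize}
\end{prop}
\begin{IEEEproof}
For i), take $\qb'=b\eb_L$ in~(\ref{comp}). This gives $H(\qb)\le(b-q(L))E_L[\tau_{\qb}]$, and $E_L[\tau_{\qb}]\le C$ by Lemma~\ref{l1}.

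For ii), let $\vb=\qb-q(L)\eb_L$. Since every $\tau$ in~(\ref{H}) is at least $1$, we have $H(\qb)\ge H(b\eb_L+\vb)+b-|\qb|$. If $D(f_0,f_1)<\infty$, then~(\ref{comp}) at the point $b\eb_L$ and Lemma~\ref{l1} give $H(b\eb_L+\vb)\ge-C|\vb|$. In general they give, for $i\ge1$,
\[
H(b\eb_L+2^{1-i}\vb)\ge H(b\eb_L+2^{-i}\vb)-C2^{-i}\sum_{j<L}v(j)\Big(i+\log\frac{eb}{v(j)}\Big).
\]
Summing over $i$ and using the continuity of $H$, we get $H(b\eb_L+\vb)\ge-C|\vb|\log(eb/|\vb|)$. As $|\vb|=T(\qb)$, this proves ii).

For iii), see Appendix~\ref{aA}.
\end{IEEEproof}

\section{Main Results on $\nu_A$}\label{s5}
From now on, $B=e^A$. The test of~\cite{RV} is $\nu_A=\inf\{k\ge0:Q_k\ge B\}$. To allow for atoms, let $\nu_A^+=\inf\{k\ge0:Q_k>B\}$. A {\em threshold test} $\nu$ at level $A$ is a choice between $\nu_A$ and $\nu_A^+$ by an independent coin of arbitrary bias. It satisfies $\PFA(\nu)=E[1/W_\nu]\le1/(1+\rho B)$.

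\head{Probability of False Alarm}
The map $A\mapsto\nu_A$ is non-decreasing and left-continuous, with right limit $\nu_A^+$. Also, $\PFA(\nu_A)=\beta E_\infty[\beta^{\nu_A}]$ decreases from $\beta$ to $0$. Hence, for each $\alpha\in(0,\beta)$, there is a threshold test $\nu^\alpha$ with $\PFA(\nu^\alpha)=\alpha$.

\head{Upper Bound on the Excess Delay}
The first result needs no assumption beyond those of Section~\ref{s2}.

\begin{theorem}\label{thm1}
i) For all $\rho\in(0,1)$ and all $A$, every threshold test satisfies
\[
\boxed{\,0\le G(\nu)\le C\,\omega\big(P(\Gamma_1\le\nu<\Gamma_L)\big),\,}
\]
where $C$ depends on neither $\rho$ nor $A$.

ii) Fix $\bar\rho<1$. Then $G(\nu)\to0$ as $A\to\infty$, uniformly in $\rho\le\bar\rho$. If $E_{f_1}[e^{sX}]<\infty$ for some $s>0$, then $G(\nu)\le Ce^{-cA}$ for all $\rho\le\bar\rho$.

iii) As $\rho\alpha\to0$, with $\rho$ and $\alpha$ bounded away from $1$,
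\[
\boxed{\,\EDD(\nu^\alpha)=E^\star(\alpha)+o(1).\,}
\]
\end{theorem}

\head{Expansion of the Optimal Delay}
Let $S_k=\sum_{m=1}^k(d+\sum_\ell X_{m,\ell})$. Under $P_L$, this is a random walk with mean $\mu=LD+d$. If it is non-arithmetic and $\mu<\infty$, let $\chi$ have the limiting law of its overshoot over a high level. Let ${\cal I}$ be the mutual information between $\Gb$ and the entire observation sequence. It is finite because $\Gb$ has finite entropy.

\begin{theorem}\label{thm2}
Fix $\rho$, assume $D<\infty$, and let $\alpha\to0$.

i) With $A=\log(1/(\rho\alpha))$, both $\EDD(\nu_A)$ and $E^\star(\alpha)$ equal $(1+o(1))|\log\alpha|/\mu$.

ii) If $E_{f_1}[X^2]<\infty$, both equal $|\log\alpha|/\mu+O(1)$.

iii) If, in addition, $S_1$ is non-arithmetic, then both $\EDD(\nu^\alpha)$ and $E^\star(\alpha)$ equal
\[
\frac{|\log\alpha|+K}{\mu}-\frac{1-\rho}{\rho}+o(1),\qquad
K=E[\chi]+\log E[e^{-\chi}]+{\cal I}+D\sum_{\ell=1}^LE[(\Gamma_\ell-1)^+]-d .
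\]
\end{theorem}

\head{Exact Exponent of the Excess Delay}
Assume (S). The function $\psi(s)=\log E_{f_0}[e^{sX}]$ is then finite and strictly convex, and $\psi'$ maps $\mathbb R$ onto $\mathbb R$. Let $\psi^*(x)=\sup_s\{sx-\psi(s)\}$. For $z\in\mathbb R^L$ and $0\le j\le L$, put
\[
\mu_j(z)=z_1+\dots+z_j+\log\frac{r_j}{\beta},\qquad J(z)=d+\sum_{\ell=1}^L\psi^*(z_\ell),
\]
\[
M(z)=\max_{0\le j\le L}\mu_j(z),\qquad M_\circ(z)=\max_{0\le j<L}\mu_j(z).
\]
Note that $\mu_0=0$. When the log-likelihood ratios at the sensors have averages $z$, the statistics $Q_k$ and $T_k$ grow at the exponential rates $M(z)$ and $M_\circ(z)$. The cost of this behavior per unit time is $J(z)$.

\begin{theorem}\label{thm3}
Fix $\rho$ and assume (S). As $\alpha\to0$,
\[
\boxed{\,\EDD(\nu^\alpha)-E^\star(\alpha)=\alpha^{\kappa+o(1)},\qquad
\kappa=1+\inf_{z:\,M(z)>0}\frac{J(z)-2M_\circ(z)}{M(z)},\,}
\]
and $0<\kappa\le2$. In particular, no threshold test with large $A$ is exactly optimal.
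\end{theorem}

\section{Expected Detection Delay: General Case}\label{s6}
We start with the probability that appears in Theorem~\ref{thm1}. Write $\eta=P(\Gamma_1\le\nu<\Gamma_L)$. By~(\ref{bayes}), $\eta=\rho\beta E_\infty[\beta^\nu T_\nu]>0$.

\begin{lemma}\label{l2}
Fix $\bar\rho<1$. Uniformly in $\rho\le\bar\rho$, we have $\eta\to0$ as $A\to\infty$. If $E_{f_1}[e^{sX}]<\infty$ for some $s>0$, then $\eta\le Ce^{-cA}$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{aB}.
\end{IEEEproof}

\head{Proof of Theorem~\ref{thm1}}
We apply Prop.~\ref{p2} with $\lambda=\lambda(B)$. Since $Q_\nu\ge B$, Prop.~\ref{p3} i) gives $R^+\le C\eta$.

For $k<\nu$ we have $Q_k\le B$. By Prop.~\ref{p3} ii), there is a constant $c_0>0$ such that $H^-(\qb_k)=0$ when $Q_k<c_0B$. On $F_k=\{k<\nu,\ Q_k\ge c_0B\}$, the same bound gives
\[
H^-(\qb_k)\le CQ_k\,\omega(\phi_k)\le C\omega(\eta)\,(Q_k+T_k/\eta).
\]
Here we used $\omega(t)\le\omega(\eta)(1+t/\eta)$, which follows from monotonicity and concavity. By~(\ref{bayes}),
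\begin{equation}\label{late}
R^-\le C\omega(\eta)\sum_k\Big(P(F_k,\,N_k\ge1)+\eta^{-1}P(F_k,\,1\le N_k<L)\Big).
\end{equation}

Choose $x_0>0$ with $p_0=P_{f_0}(X\ge x_0)>0$. Then $P_{f_1}(X\ge x_0)\ge p_0$ as well. By~(\ref{rec}),
\begin{equation}\label{up}
\min_\ell X_{k,\ell}\ge x_0\quad\Longrightarrow\quad Q_k\ge e^{x_0}(1+Q_{k-1}).
\end{equation}
Choose an integer $m$ with $c_0e^{mx_0}>1$, and let $j\ge1$. Given $F_k$ and $N_k=j$, with probability at least $(\pi_*p_0^L)^m$ the chain stays at $j$ for $m$ steps and all the log-likelihood ratios in these steps are at least $x_0$. In that case $k<\nu\le k+m$ and $N_\nu=j$. Summing over $k$ gives
\[
\sum_kP(F_k,\,N_k=j)\le m(\pi_*p_0^L)^{-m}P(N_\nu=j).
\]
Since $\sum_{1\le j<L}P(N_\nu=j)=\eta$, the sum in~(\ref{late}) is at most $C$. This proves i), and ii) follows from Lemma~\ref{l2}.

For iii), it suffices to show that the level of $\nu^\alpha$ tends to infinity. Suppose that it is below $nx_0$, for a fixed integer $n\ge1$. Any $n$ consecutive steps as in~(\ref{up}) force the test to stop, so $E_\infty[\nu^\alpha]\le n'=np_0^{-Ln}$. Jensen's inequality gives
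\[
\alpha\ge(1-\rho)^{1+n'}\ge1-(1+n')\rho .
\]
As $\rho$ and $\alpha$ are bounded away from $1$, both are then bounded away from $0$. This contradicts $\rho\alpha\to0$.\done

\medskip
The expansion of the delay rests on an exact identity.

\begin{lemma}\label{l3}
Let $D<\infty$ and $E[\tau]<\infty$. Let ${\cal I}_\tau\in[0,{\cal I}]$ be the mutual information between $\Gb$ and $I_\tau$. Then $\EDD(\tau)=E[\tau]-(\beta-\PFA(\tau))/\rho$, and
\begin{equation}\label{info}
\mu E[\tau]=E[\log W_\tau]+{\cal I}_\tau+D\sum_\ell E\big[\min\{\tau,(\Gamma_\ell-1)^+\}\big]-d .
\end{equation}
\end{lemma}
\begin{IEEEproof}
The first claim follows from $E[\Gamma_1]=\beta/\rho$ and $E[(\Gamma_1-\tau)^+]=\PFA/\rho$. By~(\ref{bayes}), $dP/dP_\infty=\beta^{k+1}W_k$ on $I_k$. So the posterior and prior probabilities of the true value of $\Gb$ satisfy
\[
\log\frac{P(\Gb\,|\,I_\tau)}{P(\Gb)}=\sum_{k=1}^\tau\sum_{\ell\le N_k}X_{k,\ell}+(\tau+1)d-\log W_\tau .
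\]
The left side has mean ${\cal I}_\tau$. By Wald's identity given $\Gb$, the double sum has mean $DE\sum_{k=1}^\tau N_k$. Finally, $\sum_{k=1}^\tau N_k=L\tau-\sum_\ell\min\{\tau,(\Gamma_\ell-1)^+\}$.
\end{IEEEproof}

A threshold test stops when $\log W_k$ crosses $A'=\log(1+\rho B)$. Let $\chi_A=\log W_\nu-A'$ be the overshoot, so that
\begin{equation}\label{pfa}
\PFA(\nu)=e^{-A'}E[e^{-\chi_A}].
\end{equation}

\begin{lemma}\label{l4}
Fix $\rho$ and let $E_{f_1}[X^2]<\infty$. Then the variables $\chi_A$, for large $A$, are uniformly integrable. If $S_1$ is non-arithmetic, they converge in law to $\chi$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{aB}.
\end{IEEEproof}

\head{Proof of Theorem~\ref{thm2}}
If $\PFA(\tau)\le\alpha$ and $\EDD(\tau)<\infty$, Jensen's inequality gives $E[\log W_\tau]\ge|\log\alpha|$. So Lemma~\ref{l3} yields $E^\star(\alpha)\ge|\log\alpha|/\mu-C$.

Keeping only the true path in~(\ref{rec}), we have
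\[
q_{\Gamma_L}(L)\ge\pi_*^{\Gamma_L-\Gamma_1+1}\exp\sum_{k=\Gamma_1}^{\Gamma_L}\sum_{\ell\le N_k}X_{k,\ell}.
\]
The negative part of $\log q_{\Gamma_L}(L)$ is therefore integrable. After time $\Gamma_L$, the increments of $\log q_k(L)$ dominate those of $S_k$. The elementary renewal theorem gives $E[\nu]\le(1+o(1))A/\mu$, which proves i).

Under the assumption of ii), Lemma~\ref{l4} gives $E[\log W_\nu]=A'+O(1)$, and ii) follows from~(\ref{info}).

For iii), Lemma~\ref{l4} and~(\ref{pfa}) give
\[
E[\log W_{\nu^\alpha}]=|\log\alpha|+\log E[e^{-\chi}]+E[\chi]+o(1).
\]
Both $\nu_A$ and $\nu_A^+$ increase to infinity with $A$. Hence the sum in~(\ref{info}) tends to $\sum_\ell E[(\Gamma_\ell-1)^+]$. Also ${\cal I}_\nu\to{\cal I}$, since mutual information is continuous along increasing $\sigma$-fields. This proves the expansion of $\EDD(\nu^\alpha)$. Theorem~\ref{thm1} transfers it to $E^\star(\alpha)$.\done

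\section{Expected Detection Delay: Smooth Case}\label{s7}
In this section, $\rho$ is fixed and (S) holds, so that $\omega(t)=t$. When $M(z)>0$, put
\[
\theta(z)=J(z)/M(z),\qquad y(z)=M_\circ(z)/M(z).
\]
Then $\kappa=\inf(1+\theta-2y)$. Since $\psi(0)=\psi(1)=0$, we have $\psi^*(x)\ge x^+$, and so $J\ge M\ge M_\circ\ge0$. Thus $\theta\ge1$ and $0\le y\le1$. At $z^0=(D,\dots,D)$, we have $J=M=\mu>M_\circ$, because $\psi'(1)=D$. Hence $\theta(z^0)=1$ and $y_0\triangleq y(z^0)<1$. It follows that $0\le\kappa\le2$, and that the infimum may be restricted to those $z$ with $y(z)\ge y_0$.

We need one estimate for each direction of Theorem~\ref{thm3}. Both are proved in Appendix~\ref{aC}.

\begin{prop}\label{p4}
For all $n\ge1$, we have $\beta^nE_\infty[T_n^2(1+Q_n)^{\kappa-1}]\le C(n+1)^C$.
\end{prop}

\begin{prop}\label{p5}
There is a constant $C_1$ with the following property. Fix $z$ with $M(z)>0$, and fix $\delta\in(0,1/2)$ and $\varepsilon>0$. Write $y=y(z)$ and $\theta=\theta(z)$. For all large $B$ and every interval $U\subset[B/2,2B]$, of length $|U|$,
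\[
\sum_k\beta^kP_\infty\Big(\max_{m<k}Q_m<B,\ \ Q_k\in U,\ \ B^{y+\delta(1-y)-\varepsilon}\le T_k\le B^{y+C_1\delta}\Big)\ge|U|\,B^{-1-\theta-C_1\delta}.
\]
\end{prop}

\head{Proof of Theorem~\ref{thm3}}
By~(\ref{pfa}) and Lemma~\ref{l4}, $B\PFA(\nu)$ stays between two positive constants for large $B$. It is therefore enough to show that $G(\nu)=B^{-\kappa+o(1)}$. Positivity of $\kappa$ then follows from Theorem~\ref{thm1} ii).

{\em Upper bound.} Take $\lambda=\lambda(B)$, and let
\[
\Lambda_k=H^+(\qb_k)\ind\{Q_k\ge B\}+H^-(\qb_k)\ind\{Q_k\le B\}.
\]
By Prop.~\ref{p2}, $G(\nu)\le\sum_k\rho\beta^{k+1}E_\infty[\Lambda_k]$. By Prop.~\ref{p3} i) and ii), we have $\Lambda_k\le CT_k$ and
\[
\Lambda_k\le CB\phi_k\,\ind\{1-\phi_k\le B/Q_k\le1+C\phi_k\}.
\]
In particular, $\Lambda_0=0$ for large $B$.

For $k\ge1$, every component in~(\ref{rec}) contains the factor $e^{X_{k,1}}$. So $Q_k=e^{X_{k,1}}\widetilde Q_k$, where $(\widetilde Q_k,\phi_k)$ is independent of $X_{k,1}$ under $P_\infty$. Use the bound $g(x)\le Ce^{-(1+\kappa)x}$ and substitute $v=Be^{-x}/\widetilde Q_k$. Given $(\widetilde Q_k,\phi_k)$, the event in the last indicator has probability at most
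\[
C(\widetilde Q_k/B)^{1+\kappa}\int_{1-\phi_k}^{1+C\phi_k}v^\kappa\,dv\le C\phi_k(\widetilde Q_k/B)^{1+\kappa}.
\]
Moreover,
\[
E_\infty[\phi_k^2\widetilde Q_k^{1+\kappa}]=e^{-\psi(1+\kappa)}E_\infty[T_k^2Q_k^{\kappa-1}],\qquad
T_k^2Q_k^{\kappa-1}\le1+2T_k^2(1+Q_k)^{\kappa-1}.
\]
Prop.~\ref{p4} now gives $\beta^kE_\infty[\Lambda_k]\le C(k+1)^CB^{-\kappa}$. We use this for $k\le A^2$. For larger $k$, we use~(\ref{bayes}) to get $\rho\beta^{k+1}E_\infty[\Lambda_k]\le CP(\Gamma_L>k)\le Ce^{-ck}$. Altogether, $G(\nu)\le CA^CB^{-\kappa}$ for large $A$.

{\em Lower bound.} Fix $z$ with $y=y(z)\ge y_0$, let $\theta=\theta(z)$, and fix $\delta\in(0,1/2)$. Set
\[
\varepsilon=\delta(1-y_0)/4,\qquad u=B^{y+\delta(1-y)-2\varepsilon},\qquad b=B+u,\qquad\lambda=\lambda(b).
\]
Then $B^{y_0+2\varepsilon}\le u\le B^{1-2\varepsilon}$ and $u\ge B^{y-\delta}$. We bound both losses from below, for large $B$.

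Apply Prop.~\ref{p5} to $z$, with $U=(B-u,B)$. On the event there, $k<\nu$, $b-Q_k\le2u$ and $T_k\ge uB^\varepsilon$. Prop.~\ref{p3} iii) gives $H(\qb_k)\le-u$. Hence
\[
R^-\ge cu^2B^{-1-\theta-C_1\delta}.
\]
Next apply Prop.~\ref{p5} to $z^0$, with $U=(B,B+u/2)$ and with $\min(\delta,\varepsilon/C_1)$ in place of $\delta$. On the event there, $k=\nu$, $b-Q_k\ge u/2$ and $T_k\le uB^{-\varepsilon}$. Prop.~\ref{p3} ii) gives $H(\qb_k)\ge u/4$. Hence
\[
R^+\ge cu^2B^{-2-C_1\delta}.
\]
Since $\theta\ge1$, Prop.~\ref{p2} yields $G(\nu)\ge cB^{-(1+\theta-2y)-(C_1+2)\delta}$. Letting $\delta\downarrow0$ and taking the infimum over $z$ completes the proof.\done

\section{Discussion and Examples}\label{s8}
\head{Discussion}
The delay formula in~\cite[Theorem 3]{RV} is displayed with the constant term $\log(1/\rho)/\mu$ and an additive $o(1)$. The argument there concerns only the leading term, and the formula should be read in that sense. Indeed, take $L=2$ and Gaussian densities with $D>\log2$. The condition of~\cite{RV} then holds for every $\rho_{1,2}$, whereas the constant $K$ in Theorem~\ref{thm2} tends to infinity as $\rho_{1,2}\to0$.

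Theorem~\ref{thm3} gives a counterexample to~\cite[Theorem 1]{FJM}. In that paper the change cannot occur at time $0$, which amounts to taking $\qb_0=0$. Our lower bound uses $\qb_0$ only through~(\ref{paths}) below, and~(\ref{paths}) also holds for $\qb_0=0$. So a test with a large threshold is not Bayes for any delay cost. Tests with bounded thresholds have $\PFA$ bounded away from zero, so they are not Bayes when the delay cost is small.

Some assumption on the densities is needed for a lower bound on $G$. If $(f_1/f_0)^L\ge1-\rho$ almost surely, then $Q_k$ is increasing by~(\ref{rec}). A threshold test then maximizes the sum in~(\ref{lagr}) pathwise for $\lambda=B$, and $G(\nu)=0$.

\head{Example I -- Fast Propagation}
Assume (S) and fix $\rho$. For $1\le j<L$ and any $i$, (\ref{dual}) below shows that $\sup_z(2\mu_j+\mu_i-J)$ is at most $2\log r_j$ plus a constant that does not depend on $r_1,\dots,r_{L-1}$. For $j=0$, the supremum is at most $0$. Hence $J\ge2M_\circ+M$, and so $\kappa=2$, whenever all the $\rho_{j,j+1}$ are close enough to $1$.

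\head{Example II -- Slow Propagation}
Take $L=2$ and a Gaussian mean shift, so that $\psi(s)=Ds(s-1)$. Suppose that $d_1=|\log(1-\rho_{1,2})|\le D$. Then $\kappa$ is the root $\kappa_0\in(0,1)$ of
\[
D\kappa_0(1+\kappa_0)+d\kappa_0=d_1(1+\kappa_0).
\]
To see this, take $s=1+\kappa_0$ in the definition of $\psi^*(z_1)$. This gives $J\ge(1+\kappa_0)\mu_1$, whence $J-2M_\circ\ge(\kappa_0-1)M_\circ\ge(\kappa_0-1)M$. Equality holds throughout at $z=(D(1+2\kappa_0),-D)$. The first numerical example of~\cite{RV} has $\rho=0.001$, $\rho_{1,2}=0.1$ and $D=0.5$, which gives $\kappa\approx0.21$.

\section{Concluding Remarks}\label{s9}
The threshold test ignores how far the change has traveled. We have shown that the cost of ignoring this vanishes as the threshold grows, for all equivalent pairs of densities and all propagation parameters in $(0,1)$. In smooth models the cost is nevertheless positive, and we have found its exponent.

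We have not identified the factor $\alpha^{o(1)}$ in Theorem~\ref{thm3}, nor the exponent for discrete observations. It would also be of interest to treat non-geometric propagation delays and an unknown propagation order.

\appendices
\section{Proof of Proposition~\ref{p3} iii)}\label{aA}
We first show that $H(b\eb_j)\le-cb$ for $j<L$ and large $b$. Let
\[
h_j(\lambda)=\sup_{\tau\ge1}\{\lambda\,{\sf a}(\tau)-E_j[\tau]\}.
\]
Each $h_j$ increases with slope between $1$ and $1/\rho$, and $h_j(0)=-1$. Let $\lambda^*$ be the root of $h_L$.

If $\lambda'>\lambda^*$, then some $\tau$ has $\lambda'{\sf a}(\tau)>E_L[\tau]$. By truncation we may take $\tau$ bounded, so that ${\sf s}(\tau)<\infty$. By~(\ref{H}), $H_{\lambda'b}(b\eb_L)>0$ for large $b$. Thus $\limsup\lambda(b)/b\le\lambda^*$. Since ${\sf s}\ge0$, it follows that
\[
\limsup_{b\to\infty}H(b\eb_j)/b\le h_j(\lambda^*).
\]

We claim that $h_j(\lambda^*)<0$. Let $h(x)=\sup_{\tau\ge1}\{\lambda^*{\sf a}(\tau)-xE_L[\tau]\}$. This function is strictly decreasing, and $h(1)=0$. The proof of Prop.~\ref{p1} applies to the scalar chain $e^{S_k}=\beta^{-k}(dP_L/dP_\infty)(I_k)$, with $h$ in place of $H_\lambda$. Keeping only the losses at time $1$ in~(\ref{tele}), we get, for every $\tau'\ge1$,
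\begin{equation}\label{one}
\lambda^*{\sf a}(\tau')-E_L[\tau']\le-\beta E_\infty\big[h^+(e^{S_1})\ind\{\tau'=1\}+h^-(e^{S_1})\ind\{\tau'>1\}\big].
\end{equation}

Given $\tau\ge1$, construct $\tau'$ as follows. Simulate an independent copy $N'$ of the chain, started at $j$. Replace $Z_{k,\ell}$ by a fresh sample from $f_0$ whenever $\ell>N_k'$, and apply $\tau$ to the modified data. The modification preserves $P_\infty$ and turns $P_L$ into $P_j$. So the left side of~(\ref{one}) equals $\lambda^*{\sf a}(\tau)-E_j[\tau]$.

With probability $r_j$ we have $N_1'=j$, and then the decision at time $1$ does not use $Z_{1,L}$. With ${\cal G}=\sigma(Z_{1,1},\dots,Z_{1,L-1})$, the expectation in~(\ref{one}) is therefore at least
\[
r_j\,E_\infty\min\big\{E_\infty[h^+(e^{S_1})|{\cal G}],\ E_\infty[h^-(e^{S_1})|{\cal G}]\big\}.
\]
This number does not depend on $\tau$. It is positive because $X_{1,L}$ has full support. This proves the claim.

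Now let $b/2\le|\qb|\le b$ and $\qb'=b\qb/|\qb|$. By convexity,
\[
H(\qb')\le\sum_j\frac{q(j)}{|\qb|}H(b\eb_j)\le-cT(\qb).
\]
By~(\ref{comp}) and Lemma~\ref{l1}, $H(\qb)\le H(\qb')+C(b-|\qb|)$.\done

\section{Proofs of Statements in Section~\ref{s6}}\label{aB}
\head{Proof of Lemma~\ref{l2}}
Let $\Delta=\Gamma_L-\Gamma_1$ and $\Upsilon=\sum_{\Gamma_1\le k<\Gamma_L}Y_k$. Iterating~(\ref{growth}) gives
\begin{equation}\label{eta}
\eta\le P\big((Q_{\Gamma_1-1}+\Delta)e^{\Upsilon}\ge B\big).
\end{equation}
The law of $\Delta$ does not depend on $\rho$. The variable $\Upsilon$ is stochastically dominated by the finite variable obtained by setting $\rho=\bar\rho$ and $\Gamma_1=1$.

To control $Q_{\Gamma_1-1}$, let $u_k=E_\infty[Q_k^{1/2}]$ and $\zeta=E_{f_0}[e^{X/2}]<1$. For $k\ge1$, (\ref{rec}) gives $E_\infty[Q_k|I_{k-1},X_{k,1}]=\beta^{-1}e^{X_{k,1}}(1+Q_{k-1})$. By Jensen's inequality,
\[
u_k\le\beta^{-1/2}\zeta(1+u_{k-1}),\qquad u_0=\beta^{-1/2}.
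\]
So the finite sums $\sigma_n=\sum_{k=0}^n\rho\beta^{k+1}u_k$ satisfy $\sigma_n\le1+\zeta(1+\sigma_n)$. Hence, for every $\rho$,
\[
E[Q_{\Gamma_1-1}^{1/2}]=\lim_n\sigma_n\le2/(1-\zeta).
\]
The variable in~(\ref{eta}) is thus tight, uniformly in $\rho\le\bar\rho$, which proves the first claim.

Under the moment condition, $Y_k$ has a finite exponential moment in each state of the chain. Since $\Delta$ has an exponential tail, $E[e^{s'\Upsilon}]\le C$ for some $s'>0$. By the Cauchy-Schwarz inequality, a small power of the variable in~(\ref{eta}) has bounded mean. Markov's inequality completes the proof.\done

\head{Proof of Lemma~\ref{l4}}
For any stopping time $\sigma$, on $\{\sigma<\infty\}$,
\[
E[1/W_{\sigma+n}|I_\sigma]=P(N_{\sigma+n}=0|I_\sigma)=\beta^n/W_\sigma .
\]
So $P(\log W_{\sigma+n}\le\log W_\sigma+1\,|\,I_\sigma)\le e\beta^n$. Taking $\sigma$ to be the time of the first visit, we see that $\log W_k$ visits any unit interval at most $e/\rho$ times in expectation.

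Let $\bar F(t)=\max_{0\le j\le L}P(Y_1>t|N_1=j)$. For $A'>\log W_0$, (\ref{growth}) gives
\[
P(\chi_A>t)\le\sum_{k\ge0}P\big(\log W_k\le A',\ Y_{k+1}>t+A'-\log W_k\big)\le\frac e\rho\sum_{i\ge0}\bar F(t+i).
\]
The right side is integrable over $t\ge0$, because $X^+$ has a second moment under both $f_0$ and $f_1$. This proves uniform integrability.

We use the following case of the nonlinear renewal theorem~\cite[Theorem 4.1]{Woodroofe}. Consider a non-arithmetic random walk with finite positive mean, and add to it an adapted sequence that converges almost surely to a finite limit. Then the overshoot of the sum has the same limiting law as that of the walk. This law is continuous, so it is the same for weak and strict crossings.

Write $\log W_k=S_k+\xi_k$. Then $\beta e^{\xi_k}=(dP/dP_L)(I_k)$. Given $\Gb$, the law of the observations differs from $P_L$ in finitely many coordinates. So $P$ and $P_L$ are equivalent on the whole observation sequence, and $\xi_k$ converges almost surely to a finite limit. Condition on $\Gb$ and on the observations up to time $\Gamma_L$, and apply the theorem from that time on. Since $P(\nu\le\Gamma_L)\to0$, dominated convergence shows that $\chi_A\to\chi$ in law.\done

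\section{Proofs of Statements in Section~\ref{s7}}\label{aC}
A {\em path} is a non-decreasing sequence $\gamma=(\gamma_1,\dots,\gamma_n)$ in $\{0,\dots,L\}$. There are at most $(n+1)^L$ paths. Let $X_k=(X_{k,1},\dots,X_{k,L})$ and $\Sigma(\gamma)=\sum_{k=1}^n\mu_{\gamma_k}(X_k)$. Unrolling~(\ref{rec}) gives
\[
q_n(j)=\rho_{1,2}\cdots\rho_{j-1,j}\sum_{\gamma:\,\gamma_n=j}w(\gamma_1)\,e^{\Sigma(\gamma)},\qquad w(i)=\sum_{i'=0}^i\frac{r_{i'}}{\beta}\in[1,1+L/\beta].
\]
For $\qb_0=0$, the same formula holds with $w=1$. The zero path has $\Sigma=0$. Therefore
\begin{equation}\label{paths}
c\max_\gamma e^{\Sigma(\gamma)}\le1+Q_n\le C(n+1)^L\max_\gamma e^{\Sigma(\gamma)} .
\end{equation}
The same bounds hold for $1+T_n$, with the maximum taken over paths that avoid $L$.

\head{Proof of Prop.~\ref{p4}}
The definition of $\kappa$ gives
\begin{equation}\label{kap}
2\mu_j(z)+(\kappa-1)M(z)-J(z)\le0\qquad\text{for all $z$ and all $j<L$.}
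\end{equation}
When $M(z)=0$, this holds because $\mu_j\le0\le J$. By Legendre duality, every affine function $\Phi$ on $\mathbb R^L$ satisfies
\begin{equation}\label{dual}
\log\big(\beta E_\infty[e^{\Phi(X_1)}]\big)=\sup_z\{\Phi(z)-J(z)\}.
\end{equation}

Suppose first that $\kappa\ge1$. By~(\ref{kap}), (\ref{dual}) and independence,
\[
\beta^nE_\infty\big[e^{2\Sigma(\gamma)+(\kappa-1)\Sigma(\gamma')}\big]\le1
\]
for all paths $\gamma,\gamma'$ such that $\gamma$ avoids $L$. Summing over these pairs and using~(\ref{paths}) proves the claim.

Now suppose that $\kappa<1$. Here we need a lower bound on $Q_n$ suited to each $\gamma$. For $t$ in the set ${\cal T}=\{1\ge t_1\ge\dots\ge t_L\ge0\}$, let $\bar\mu_t=\sum_\ell t_\ell(\mu_\ell-\mu_{\ell-1})$. These functions are exactly the convex combinations of $\mu_0,\dots,\mu_L$. For $0\le j<L$, put
\begin{align*}
\Psi_j(t)&=\sup_z\{2\mu_j(z)-(1-\kappa)\bar\mu_t(z)-J(z)\}\\
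&=2\log\frac{r_j}\beta-d+\sum_\ell\Big[\psi\big(2\cdot\ind\{\ell\le j\}-(1-\kappa)t_\ell\big)-(1-\kappa)t_\ell\log\frac{r_\ell}{r_{\ell-1}}\Big].
\end{align*}
This function is strictly convex, so it has a unique minimizer $t^{(j)}\in{\cal T}$. The expression in braces is continuous, affine in $t$ and concave in $z$, and ${\cal T}$ is compact and convex. By the minimax theorem~\cite{Sion}, we may exchange $\min_t$ and $\sup_z$. Then~(\ref{kap}) gives $\Psi_j(t^{(j)})\le0$.

We claim that $t^{(j)}\le t^{(j+1)}$ coordinatewise, for $j\le L-2$. Write $s=t^{(j)}$ and $t=t^{(j+1)}$. Their coordinatewise minimum $s\wedge t$ and maximum $s\vee t$ lie in ${\cal T}$. Since $\Psi_j$ is a sum of functions of single coordinates,
\[
\Psi_j(s\wedge t)+\Psi_j(s\vee t)=\Psi_j(s)+\Psi_j(t).
\]
By convexity, $\psi(2-x)-\psi(-x)$ decreases in $x$. So $\Psi_{j+1}-\Psi_j$ is non-increasing in each coordinate. It follows that
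\[
\Psi_j(s\wedge t)+\Psi_{j+1}(s\vee t)\le\Psi_j(s)+\Psi_{j+1}(t).
\]
Uniqueness of the minimizers forces $s\wedge t=s$, as claimed.

Let $\gamma$ avoid $L$. By the claim, $\gamma^v_k=\#\{\ell:t_\ell^{(\gamma_k)}>v\}$ defines a path for each $v\in(0,1)$. By~(\ref{paths}),
\[
\log(1+Q_n)+C\ge\int_0^1\Sigma(\gamma^v)\,dv=\sum_{k=1}^n\bar\mu_{t^{(\gamma_k)}}(X_k).
\]
Together with~(\ref{dual}), this gives
\[
\beta^nE_\infty\big[e^{2\Sigma(\gamma)}(1+Q_n)^{\kappa-1}\big]\le C\exp\sum_{k=1}^n\Psi_{\gamma_k}(t^{(\gamma_k)})\le C .
\]
Summing over $\gamma$ completes the proof.\done

\head{Proof of Prop.~\ref{p5}}
We first bring $Q_k$ to about $B^{1-\delta}$ by a change of measure, and then steer it into $U$.

Choose $s_\ell$ with $\psi'(s_\ell)=z_\ell$. Under $\widetilde P$, let the $X_{k,\ell}$ be independent with densities $e^{s_\ell x-\psi(s_\ell)}g(x)$, and hence with means $z_\ell$. A path has at most $L+1$ constant stretches. So the strong law of large numbers gives $\Sigma(\gamma)=\sum_k\mu_{\gamma_k}(z)+o(n)$, uniformly over paths. By~(\ref{paths}) and the bound $T_n\ge\pi_*e^{X_{n,1}}$, we have, $\widetilde P$-almost surely,
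\[
\frac{\log Q_n}n\to M(z),\qquad\frac{\log T_n}n\to M_\circ(z),\qquad
\frac1n\log\Big(\beta^n\frac{dP_\infty}{d\widetilde P}(I_n)\Big)\to-J(z).
\]
Take $n=\lfloor(1-\delta)A/M(z)\rfloor$. For large $B$, there is then an event ${\cal E}$, determined by $I_n$, with $\beta^nP_\infty({\cal E})\ge B^{-\theta}$, on which, uniformly,
\[
Q_n=B^{1-\delta+o(1)},\qquad\max_{m\le n}Q_m<B/8,\qquad T_n=B^{(1-\delta)y+o(1)}.
\]

Choose $K_0$ with $e^{L-K_0}\le\pi_*/2$. Call step $k$ {\em good} if $X_{k,\ell}\in[0,1]$ for $1<\ell<L$ and $X_{k,L}\in[-K_0-1,-K_0]$. Suppose that $Q_{k-1}\ge1$. On a good step, (\ref{rec}) shows that $Q_k/Q_{k-1}$ is $e^{X_{k,1}}$ times a factor in $[1/C,C]$ that does not involve $X_{k,1}$. Since $g$ is continuous and positive, every interval $U'\subset[1,16]$ satisfies
\begin{equation}\label{steer}
P_\infty(\text{step $k$ is good},\ Q_k/Q_{k-1}\in U'\,|\,I_{k-1})\ge c|U'|.
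\end{equation}
On this event $X_{k,1}$ is bounded, so $1+T_k\le C(1+T_{k-1})$. Also, by~(\ref{rec}),
\[
\frac1{\phi_k}=1+\frac{q_k(L)}{T_k}\le1+\frac{e^{L-K_0}(1+Q_{k-1})}{\pi_*(1+T_{k-1})}\le1+\frac1{2\phi_{k-1}},
\]
so that $\phi_k\ge\min(\phi_{k-1},1/2)$.

Starting from ${\cal E}$, take good steps with ratio in $[2,4]$ until the statistic enters $[B/8,B/2)$. For large $B$, this takes at most $2\delta A$ steps. Then take one good step that lands in $U$, at time $k$ say. By~(\ref{steer}), the probability of these steps, multiplied by their discount factor, is at least $(c\beta)^{2\delta A+1}|U|/B$. All earlier values of the statistic are below $B$, and
\[
T_k\le C^{2\delta A+1}(1+T_n),\qquad T_k\ge\frac B2\min(\phi_n,1/2)=B^{y+\delta(1-y)+o(1)} .
\]
The constants in the steering steps do not depend on $z$ or $\delta$. The claim follows for a large enough $C_1$.\done

\end{document}
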